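\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage[margin=30mm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\numberwithin{theorem}{section}

\def\R{\mathbb R}
\def\ep{\varepsilon}
\def\de{\delta}
\def\na{\nabla}
\def\lan{\langle}
\def\ran{\rangle}
\def\cL{\mathcal L}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Mean convex flows with an obstacle]
{Singularities of mean convex mean curvature flows with an obstacle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let a mean convex hypersurface of $\R^{n+1}$ move by mean curvature around an obstacle which satisfies an interior ball condition. For every $n$, we prove that the level set flow is uniformly $C^{1,1}$ for all times in a fixed neighborhood of the obstacle, that it is noncollapsed, and that all of its singularities have convex type. The classical $C^{1,1}$ estimates for this problem hold only for a short time or for graphs.
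\end{abstract}
\maketitle

\section{Introduction}

In the obstacle problem for mean curvature flow, a hypersurface moves with velocity equal to its mean curvature until it meets a given set, which it may not enter. Two kinds of irregularity appear. The curvature jumps along the edge of the contact set, and the hypersurface forms singularities as it does without an obstacle. One would like to know what these singularities look like, and whether they can reach the obstacle.

Without an obstacle, the singularities of mean convex flows are described by the work of Huisken--Sinestrari \cite{HS} and White \cite{W00,W03,W15}. The singular set of such a flow in $\R^{n+1}$ has parabolic Hausdorff dimension at most $n-1$. Moreover, every singular point is of \emph{convex type}, which means that
\begin{enumerate}
\item[(1)] its tangent flows are round shrinking spheres or cylinders of multiplicity one;
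\item[(2)] $\liminf\kappa_1/H\ge0$ along every sequence of regular points tending to it, where $\kappa_1$ is the least principal curvature and $H$ is the mean curvature.
\end{enumerate}
Haslhofer--Kleiner \cite{HK} derived these results from the noncollapsing estimate of Sheng--Wang \cite{SW} and Andrews \cite{An}. See Ding \cite{D} and Haslhofer--Hershkovits \cite{HH} for Riemannian manifolds, and Edelen--Haslhofer--Ivaki--Zhu \cite{EHIZ} for flows with free boundary.

With an obstacle, $C^{1,1}$ solutions were constructed for a short time by Almeida--Chambolle--Novaga \cite{ACN} in the plane and by Mercier--Novaga \cite{MN} in all dimensions. For graphs they exist for all times, by \cite{MN} and Rupflin--Schn\"urer \cite{RS}. Past singularities there are the viscosity solutions of Mercier \cite{M}, the Brakke flows of Takasao \cite{T} and Nik--Takasao \cite{NT}, and the BV solutions of Laux--Takasao \cite{LT}. The mean convex case was studied by Spadaro \cite{Sp}, who used a time-discrete version of the flow to prove regularity of mean-convex hulls in ambient dimension at most $7$. These works do not describe the singularities of the flow. In this paper we do so for mean convex initial data in every dimension.

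Let $K\subset\R^{n+1}$ be a compact smooth domain whose boundary has positive mean curvature. Let $O\subset\operatorname{int}K$ be a nonempty compact set which is a union of closed balls of a fixed radius. For instance, $O$ may be any compact $C^{1,1}$ domain. After a dilation we may assume that
\begin{equation}\label{normal}
O\text{ is a union of closed unit balls},\qquad \dist(O,\partial K)\ge1.
\end{equation}
Put $d=\dist(\cdot,O)$. We describe the level set flow \cite{CGG,ES} by its arrival time, whose equation is
\begin{equation}\label{arrival}
-\sum_{i,j}\Big(\de_{ij}-\frac{u_iu_j}{|Du|^2}\Big)u_{ij}=1.
\end{equation}
Let $\mathcal S$ be the class of bounded upper semicontinuous functions $K\to[0,\infty)$ which vanish on $\partial K$ and are viscosity subsolutions of \eqref{arrival} in $\operatorname{int}K\setminus O$. The \emph{level set flow of $K$ with obstacle $O$} is given by Perron's formula
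$$u=\sup_{w\in\mathcal S}w,\qquad K_t=\{u\ge t\},\qquad M_t=\partial K_t.$$
No condition is imposed on $O$, so $u=\infty$ there and $O\subset K_t$ for all $t$.

\begin{theorem}\label{main}
There are constants $\eta>0$ and $C<\infty$, depending only on $n$, such that the level set flow of $K$ with an obstacle $O$ as in \eqref{normal} has the following properties.
\begin{enumerate}
\item[(a)] For every $t>0$, the set $M_t\cap\{d<\eta\}$ is an embedded $C^{1,1}$ hypersurface whose curvature and normal speed are at most $C$. In $\{0<d<\eta\}$ it is a smooth mean curvature flow.
\item[(b)] The set $\Omega=\{0<u<\infty\}$ is open, $u\in C^{1,1}_{\mathrm{loc}}(\Omega)$, and $M_t\setminus O=\{u=t\}$. The singular points of the flow in $\Omega$ are the critical points of $u$. They all have convex type, and the space-time singular set has parabolic Hausdorff dimension at most $n-1$.
\item[(c)] For every $T>1$ there is $\alpha>0$ such that, for $1/T\le t\le T$, the set $K_t$ has interior and exterior tangent balls of radius $\alpha/(1+H)$ at each regular point of $M_t\setminus O$.
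\end{enumerate}
\end{theorem}

In particular, singularities keep a universal distance from the obstacle. The bounds in (a) are uniform as $t\to\infty$, while we claim no such uniformity in (b) and (c).

The proof uses elliptic regularization \cite{ES,I}: as in \cite{W15,HK,D,HH}, we apply the maximum principle on smooth translating solitons in one more dimension. The usual argument bounds the curvature by a multiple of the speed. Here it breaks down, because the speed vanishes on the obstacle and the flow never becomes extinct. We first prove a regularity estimate near $O$, in which the obstacle plays the role of the interior ball in the halfspace convergence theorem of \cite{HK}. This supplies boundary values for a noncollapsing estimate away from $O$, which we localize in time by means of the gradient term found by Brendle \cite{B}. Two consequences are given in Corollary \ref{cor}.

\section{Translating solitons with an obstacle}

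Let $0<\ep,\de<1/8$ and $L=1/\ep$. Choose a smooth function $f$ on $\R^{n+1}$ with
$$0\le f\le n+1,\qquad f=n+1\ \text{ on }\{d\le\de\},\qquad f=0\ \text{ on }\{d\ge2\de\}.$$
Choose a smooth nonincreasing function $b$ on $\R$ with $b=1$ on $(-\infty,L]$ and $b=0$ on $[L+1,\infty)$. We consider the problem
\begin{equation}\label{reg}
-\dv\frac{DU}{W}=b(U)\Big(\frac1W+f\Big)\ \text{ in }K,\qquad U=0\ \text{ on }\partial K,
\end{equation}
where $W=\sqrt{\ep^2+|DU|^2}$. The replacement of the obstacle by a forcing term is familiar from \cite{MN,RS,T}. The cutoff $b$, which makes the graph compact, and the logarithmic barrier below follow \cite[Section 2]{D}.

Write $X=(x,z)$ for the points of $\R^{n+1}\times\R$, and let $e$ be the vertical unit vector. Let $S$ be the graph of $U/\ep$, and set
$$\nu=\frac{(-DU,\ep)}{W},\qquad V=\frac1W=\frac{\lan\nu,e\ran}{\ep}.$$
We regard $U,\nu,V$ also as functions on $K\times\R$ which do not depend on $z$. Let $\na$ and $\Delta$ be the connection and the Laplacian of $S$, let $A=\na\nu$, and let $H=\operatorname{tr}A$. Then \eqref{reg} says that $H=b(U)(V+f)$. We shall use the identities
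\begin{equation}\label{basic}
\Delta X=-H\nu,\qquad \Delta\nu=\na H-|A|^2\nu,\qquad \Delta A=\na^2H+HA^2-|A|^2A.
\end{equation}
Put $\rho=\dist(\cdot,\partial K)$.

\begin{lemma}\label{exist}
Problem \eqref{reg} has a solution $U\in C^\infty(K)$. There are constants $c,C>0$, depending only on $K$, such that
\begin{equation}\label{barriers}
U\ge c\rho\ \text{ in }K,\qquad U\le C\rho\ \text{ in }\{\rho\le c\}.
\end{equation}
Moreover, $U\ge t_*:=1/(8n+16)$ on $\{d\le\frac12\}$, and $U\ge L-1$ on $\{d\le\de\}$.
\end{lemma}

\begin{proof}
By the Leray--Schauder theorem \cite[Theorem 13.8]{GT}, existence follows from a $C^1$ bound for the solutions of \eqref{reg} with $b$ replaced by $sb$, uniform in $s\in[0,1]$. The maximum principle gives $0\le U\le L+1$.

Choose $\rho_0<1/2$ and $h_0>0$ such that $\rho$ is smooth and its Euclidean Laplacian is at most $-h_0$ on $\{\rho\le\rho_0\}$. On this set $f=0$. Let $q=-C_1\log(1-\rho/\rho_0)$, where $C_1=\max\{1,3\rho_0/h_0\}$. As a function of $\rho$ it satisfies $q'\ge C_1/\rho_0$ and $q''=q'^2/C_1$. With $W_q=\sqrt{\ep^2+q'^2}$ we obtain
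$$-W_q\dv\frac{Dq}{W_q}\ge h_0q'-\frac{\ep^2q''}{W_q^2}\ge2.$$
Hence $U\le q$ on $\{\rho<\rho_0\}$. This gives the upper bound in \eqref{barriers} and bounds $|DU|$ on $\partial K$.

Since $f$ does not depend on $z$, we have $\lan\na f,\na z\ran=-\ep V\lan Df,\nu\ran$. As $b'\le0$, it follows from \eqref{basic} that
$$\Delta V\le \frac{sb}{\ep}\lan\na V,\na z\ran+V\sup|Df|,\qquad \Delta z\le0.$$
Let $\lambda=(1+2\sup|Df|)^{1/2}$. At an interior minimum of $\log V+\lambda z$ we have $\na\log V=-\lambda\na z$, and so
$$0\le\Delta(\log V+\lambda z)\le\sup|Df|-\lambda^2|\na z|^2.$$
Thus $\ep^2V^2=1-|\na z|^2\ge1/2$ at that point. Since $z$ is bounded on $S$, this bounds $V$ from below by a constant independent of $s$. Existence follows.

From now on $s=1$. If $B_R(y)\subset K$ and $R\le1$, then
\begin{equation}\label{ball}
U(x)\ge\frac{R^2-|x-y|^2}{2n+4}\qquad\text{in }B_R(y).
\end{equation}
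Indeed, at a positive maximum of the right side minus $U$ we would have $U<L$ and $D^2U\ge-I/(n+2)$. This contradicts
$$-\sum_{i,j}(\de_{ij}-U_iU_j/W^2)U_{ij}=1+fW\ge1.$$
Applying \eqref{ball} to balls of a fixed radius tangent to $\partial K$, and to balls centered at $x$, we get $U\ge c\rho$ in $K$ and $U\ge t_*$ on $\{d\le\frac12\}$.

Finally, $\{d\le\de\}$ is a union of closed balls $\overline B_{1+\de}(y)$. Raise the ball of radius $1+\de$ centered at $(y,z)\in\R^{n+2}$ from below $S$ until its top is at height $L/\ep$. At a first point of contact with $S$ we would have $H\le(n+1)/(1+\de)$, whereas $H=V+n+1$ there. So there is no contact, and $U\ge L-2\ep$ on $\overline B_{1+\de}(y)$.
\end{proof}

Define
$$E_t=\{(x,z)\in K\times\R:\ U(x)\ge t+\ep z\},\qquad S_t=\{U=t+\ep z\}=S-\frac t\ep e.$$
The sets $E_t$ decrease with $t$. In the region $0<t+\ep z<L-1$ they contain $O\times\R$, and their boundaries $S_t$ move inward with speed $V=H-f$. Every point of $S$ corresponds to a point $((x,0),U(x))$ of this flow.

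We have the following form of White's one-sided minimization property \cite{W00}. Let $G\subset\R^{n+2}$ be a bounded convex open set with $t+\ep z>0$ on $\overline G$. Since $\dv\nu\ge0$ in $K\times\R$, the divergence theorem on $(G\cap(K\times\R))\setminus E_t$ gives
\begin{equation}\label{oneside}
|S_t\cap G|\le\big|\partial\big(G\cap(K\times\R)\big)\setminus E_t\big|.
\end{equation}
Here $|\cdot|$ is the $(n+1)$-dimensional measure. In particular $|S_t\cap B_r|\le C(n)r^{n+1}$ for such balls, if they lie in $K\times\R$ or if $r$ is small in terms of $K$.

On the part of $S$ where $d>2\de$ and $U<L$ we have $H=V$, so this part is a translating soliton. With $\cL=\Delta-\ep^{-1}\na_{\na z}$, the identities \eqref{basic} become
\begin{equation}\label{L}
\cL X=-\frac e\ep,\qquad \cL U=-1,\qquad \cL\nu=-|A|^2\nu,\qquad \cL V=-|A|^2V,\qquad \cL A=-|A|^2A.
\end{equation}

\section{Regularity near the obstacle}

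Let $x\in\operatorname{int}K$, $X_0=(x,0)$ and $t_0=U(x)$. We call $x$ \emph{$s$-regular} if there are orthonormal coordinates centered at $X_0$ in which, for $|t-t_0|\le s^2$, the set $E_t$ agrees in $B_s(X_0)$ with the subgraph of a function $g(y,t)$, $|y|\le s$, such that
$$\sup|Dg|+s^{1/2}[g]_{3/2}\le\tfrac1{100}.$$
Here $[g]_{3/2}$ is the parabolic H\"older seminorm of order $3/2$. An $s$-regular point is $s'$-regular for every $s'<s$. Where $U<L$, the function $g$ satisfies
\begin{equation}\label{graph}
g_t-\sum_{i,j}\Big(\de_{ij}-\frac{g_ig_j}{1+|Dg|^2}\Big)g_{ij}=f\sqrt{1+|Dg|^2},\qquad -g_t=V\sqrt{1+|Dg|^2}.
\end{equation}
We use the interior Schauder estimates and the Krylov--Safonov Harnack inequality for such equations; see \cite{Li}. We also need the following special case of the local regularity theorem of Kasai--Tonegawa \cite[Theorem 8.7]{KT}.

\medskip
\noindent{\bf(R)} \emph{Let $\Sigma^j_t$, $|t|<1$, be smooth families of properly embedded hypersurfaces in $B_1\subset\R^{n+2}$, whose area ratios are at most $C_0$ and whose velocities differ from the mean curvature by $o(1)$ uniformly as $j\to\infty$. Suppose that they lie in $o(1)$-neighborhoods of a hyperplane $P$ through $0$, and that for each $t$ their area measures converge to that of $P$. Then there is $c=c(n,C_0)>0$ such that, for large $j$, they are graphs over $P$ in $B_c\times[-c^2,c^2]$, with parabolic H\"older norms of order $3/2$ tending to zero.}
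\medskip

\begin{lemma}\label{collar}
There is $\eta=\eta(n)\in(0,1/8)$ with the following property. If $\ep,\de\le\eta$, $d(x)\le\eta$ and $U(x)\le L-2$, then $x$ is $\eta$-regular.
\end{lemma}

\begin{proof}
Suppose not. Then there are domains, obstacles, solutions with $\ep_j,\de_j\le1/j$, and points $x_j$ with $d_j(x_j)\le1/j$ and $U_j(x_j)\le L_j-2$, such that $x_j$ is not $1/j$-regular. Translate $((x_j,0),U_j(x_j))$ to the origin of space-time, and denote the resulting flows by $E^j_t$ and $S^j_t$. For large $j$, Lemma \ref{exist} and \eqref{oneside} show that they are smooth in $B_{3/4}\times[-t_*/2,t_*/2]$, with forcing term at most $n+1$ and area ratios at most $C(n)$. After a rotation, $E^j_t$ contains in this region a fixed solid cylinder $\overline B_1(y_j)\times\R$, where $y_j$ lies on the negative $x_1$-axis and $1\le|y_j|\le1+1/j$.

Let $\Phi=(-4\pi t)^{-(n+1)/2}e^{|X|^2/4t}$ for $t<0$. Let $\phi$ be a cutoff function supported in $B_{1/2}$ and equal to $1$ on $B_{1/4}$. Huisken's monotonicity formula \cite{Hu}, with the forcing term estimated by Cauchy's inequality, gives
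\begin{equation}\label{mono}
\frac{d}{dt}\int_{S^j_t}\phi\Phi\le-\frac12\int_{S^j_t}\Big|\vec H-\frac{X^\perp}{2t}\Big|^2\phi\Phi+C(n).
\end{equation}
The same inequality holds for kernels centered at nearby space-time points. Since $0\in S^j_0$, we obtain
\begin{equation}\label{mono2}
\int_{S^j_t}\phi\Phi\ge1-C|t|,\qquad
\int_{-t_*/2}^0\int_{S^j_t}\Big|\vec H-\frac{X^\perp}{2t}\Big|^2\phi\Phi\,dt\le C.
\end{equation}
The number of disjoint intervals $[-4s^2,-2s^2]$ with $j^{-1/2}\le s\le j^{-1/4}$ can be made to tend to infinity. So we can choose $s_j$ in this range such that the part of the last integral over $[-4s_j^2,-2s_j^2]$ tends to zero.

Rescale parabolically by $1/s_j$, and keep the same notation. The forcing terms now tend to zero. Since $s_j\to0$ and $js_j\to\infty$, on every bounded subset of space-time we have
\begin{equation}\label{below}
E^j_t\supset\{X_1\le-o(1)\}.
\end{equation}
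There are times $t_j\in[-4,-2]$ at which the inner integral in \eqref{mono2} tends to zero. Passing to a subsequence, we may assume that $t_j$ converges and that the area measures of $S^j_{t_j}$ converge to a measure $\mu$. The first variation formula for the vector field $\phi\Phi e_1$ gives
$$\int_{S^j_{t_j}}\Big(\frac{X_1}{2t_j}+\Big\lan\vec H-\frac{X^\perp}{2t_j},e_1\Big\ran\Big)\phi\Phi=o(1).$$
The area bound makes the Gaussian tails uniformly small, so $\int X_1\Phi\,d\mu=0$. By \eqref{below}, $X_1\ge0$ on the support of $\mu$. Hence $\mu$ is supported in $P=\{X_1=0\}$.

Fix $\theta\in(0,1)$, and suppose that points of $S^j_{t_j+\theta}$ converge to $Y$ along a subsequence. Inequality \eqref{mono}, centered at these points, yields
$$1\le(4\pi\theta)^{-(n+1)/2}\int e^{-|X-Y|^2/4\theta}\,d\mu\le Ce^{-Y_1^2/4\theta}.$$
Thus $|Y_1|\le C\sqrt\theta$. Letting $\theta=\theta_j$ tend to zero slowly, we find times $t_j'\in[-4,-1]$ such that $S^j_{t_j'}$ lies in an $o(1)$-neighborhood of $P$ on every bounded set.

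After passing to a subsequence, $E^j_{t_j'}$ either contains $\{X_1\ge o(1)\}$ on every bounded set, or is disjoint from it on every bounded set. In the first case \eqref{below} and \eqref{oneside} with $G=B_R$ give $|S^j_{t_j'}\cap B_R|\to0$ for every $R$. This contradicts the first inequality in \eqref{mono2}. So the second case holds. As the sets decrease in time, on bounded sets we get
$$\{X_1\le-o(1)\}\subset E^j_t\subset\{X_1\le o(1)\}\qquad\text{for }|t|\le1.$$
Now \eqref{oneside} with $G=B_R\cap\{X_1<o(1)\}$ gives $\limsup_j|S^j_t\cap B_R|\le|P\cap B_R|$. By lower semicontinuity of perimeter, the area measures of $S^j_t$ converge to that of $P$. By (R), the point $x_j$ is $cs_j$-regular for large $j$. Since $cs_j>1/j$ eventually, this is a contradiction.
\end{proof}

We need a similar statement near the initial hypersurface.

\begin{lemma}\label{initial}
There are $\tau_0=\tau_0(K)>0$ and $c=c(n)>0$ such that, if $\ep\le\tau\le\tau_0$, then every point $x$ with $U(x)=\tau$ is $c\sqrt\tau$-regular and satisfies $d(x)\ge3/4$.
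\end{lemma}

\begin{proof}
The last assertion follows from \eqref{barriers}. For the first, take any sequence $\ep_j\le\tau_j\to0$ and points $x_j$ with $U_j(x_j)=\tau_j$. Put $s_j=\sqrt{\tau_j}/2$. For large $j$ we have $\tau_j/2\le t+\ep_jz\le2\tau_j$ on $B_{s_j}((x_j,0))\times[\tau_j-s_j^2,\tau_j+s_j^2]$. In this region \eqref{barriers} gives
$$(K\cap\{\rho\ge C\tau_j\})\times\R\subset E^j_t\subset K\times\R.$$
Since $\tau_j=o(s_j)$, after rescaling by $1/s_j$ and rotating, both sides converge smoothly to the same halfspace. By \eqref{oneside} with $G$ a ball, and by lower semicontinuity, the area measures converge to that of its boundary. So (R) applies, and the lemma follows.
\end{proof}

Next we bound the speed from below at a positive distance from the obstacle.

\begin{lemma}\label{speed}
Let $0<a\le\eta/2$ and $T\ge1$. There is $c>0$ such that, for all sufficiently small $\ep$ and $\de$,
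$$V\ge c\quad\text{and}\quad|DU|\le1/c\qquad\text{on }\{d\ge a,\ U\le T\}.$$
\end{lemma}

\begin{proof}
Assume that $\ep\le\eta$, $L\ge T+4$ and $\de\le a/8$. We first bound $V$ from below on $\{d=a,\ U\le T+1\}$. Suppose that there are solutions $U_j$ and points $x_j$ in this set with $V_j(x_j)\to0$, and put $t_j=U_j(x_j)$.

By Lemma \ref{collar}, $x_j$ is $a/4$-regular, and $f=0$ in the corresponding ball. By the Schauder estimates for \eqref{graph}, a subsequence of the functions $g_j(\cdot,t_j+\cdot)$ converges smoothly, for $|y|\le a/8$ and $|t|\le a^2/64$, to a graphical mean curvature flow $g$. The function $-g_t$ is nonnegative, solves the linearized equation, and vanishes at $(0,0)$. By the strong maximum principle it vanishes for $t\le0$. Put $\theta=a^2/100$. The points of the graphs over $y=0$ at time $t_j-\theta$ then project to points $x_j'\in K$ with
$$|x_j'-x_j|\to0,\qquad U_j(x_j')=t_j-\theta+o(1),\qquad V_j(x_j')\to0.$$
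Since $d(x_j')\to a$, the same argument applies to $x_j'$, with the same $\theta$. After more than $(T+1)/\theta$ repetitions we reach points where $U_j<0$, which is impossible.

By \eqref{barriers}, $V$ is also uniformly positive on $\partial K$. So for a fixed small $c>0$ the function $V-c(T+1-U)$ is nonnegative on the boundary of the compact set $\{d\ge a,\ U\le T+1\}$. By \eqref{L},
$$\cL\big(V-c(T+1-U)\big)=-|A|^2V-c<0$$
in this set. Hence the function is nonnegative throughout. Since $|DU|\le1/V$, the lemma follows.
\end{proof}

\section{Proof of the main theorem}

For an interior point $X$ of $S$, define
$$k(X)=\sup_{Y\in S\setminus\{X\}}\frac{2|\lan X-Y,\nu(X)\ran|}{|X-Y|^2}.$$
This function is continuous and bounds the absolute values of the principal curvatures. The two open balls of radius $1/k(X)$ tangent to $S$ at $X$ do not meet $S$. The next lemma is the two-point computation of \cite{An,ALM}, with the gradient term of \cite{B}. Set $\gamma=1/(n+2)$.

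\begin{lemma}\label{twopoint}
Let $\varphi$ be a smooth positive function which touches $k$ from above at $X_0$. Suppose that $d>2\de$ and $0<U<L$ at all points of $S$ within distance $2/k(X_0)$ of $X_0$. Then at $X_0$,
\begin{equation}\label{kato}
\cL\varphi+|A|^2\varphi\ge\frac{\gamma|\na\varphi|^2-|\na V|^2}{\varphi}.
\end{equation}
\end{lemma}

\begin{proof}
The identities \eqref{L} are unchanged if $(\nu,A)$ is replaced by $(-\nu,-A)$. We make this replacement, if necessary, so that the supremum defining $k(X_0)$ is unchanged when the absolute value is dropped. Then $H=\pm V$. Let $\lambda_1\ge\dots\ge\lambda_{n+1}$ be the eigenvalues of $A$ at $X_0$, with orthonormal eigenvectors $e_i$. We have $|\lambda_i|\le\varphi$.

Suppose first that $\varphi>\lambda_1$ at $X_0$. Then the supremum is attained at some $Y_0\ne X_0$, and $|X_0-Y_0|\le2/k(X_0)$. So \eqref{L} holds near $Y_0$. The function
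$$Z(X,Y)=\tfrac12\varphi(X)|X-Y|^2-\lan X-Y,\nu(X)\ran$$
has the local minimum $0$ at $(X_0,Y_0)$. Put $h=X_0-Y_0$ and $h_i=\lan h,e_i\ran$, and let $R$ be the reflection in $h^\perp$. The first order condition in $Y$ says that $\nu-\varphi h=R\nu$ is normal to $S$ at $Y_0$. We therefore use normal coordinates $x_i$ at $X_0$ and $y_i$ at $Y_0$ with frames $e_i$ and $Re_i$. The first order condition in $X$ is
\begin{equation}\label{first}
\varphi_i=-2(\varphi-\lambda_i)h_i/|h|^2.
\end{equation}
From \eqref{L} and \eqref{first} we compute
\begin{align*}
\cL_XZ&=\tfrac12|h|^2\cL\varphi+2\sum_i\varphi_ih_i+(n+1)\varphi-2H+|A|^2\lan h,\nu\ran+\ep^{-1}\lan\nu-\varphi h,e\ran,\\
\cL_YZ&=(n+1)\varphi-\ep^{-1}\lan\nu-\varphi h,e\ran,\\
\partial_{x_i}\partial_{y_i}Z&=\varphi_ih_i-(\varphi-\lambda_i)\big(1-2h_i^2/|h|^2\big)=-(\varphi-\lambda_i).
\end{align*}
At the minimum, $\cL_XZ+\cL_YZ+2\sum_i\partial_{x_i}\partial_{y_i}Z\ge0$. Since $\lan h,\nu\ran=\varphi|h|^2/2$, this gives
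$$\cL\varphi+|A|^2\varphi\ge-\frac4{|h|^2}\sum_i\varphi_ih_i=2\sum_i\frac{\varphi_i^2}{\varphi-\lambda_i}\ge\frac{|\na\varphi|^2}{\varphi}.$$

Suppose now that $\varphi=\lambda_1$ at $X_0$, and let $m$ be the multiplicity of $\lambda_1$. Then $\varphi$ touches the largest eigenvalue of $A$ from above. By \cite[Lemma 5]{BCD}, at $X_0$ we have $\na_iA_{pq}=\varphi_i\de_{pq}$ for $p,q\le m$, and
$$\Delta\varphi\ge\Delta A_{11}+2\sum_i\sum_{l>m}\frac{(\na_iA_{1l})^2}{\lambda_1-\lambda_l}.$$
With $N=\sum_i\sum_{l>m}(\na_iA_{1l})^2$, it follows from \eqref{L} that $\cL\varphi+|A|^2\varphi\ge N/\varphi$. We now use the Codazzi equations. For $l>m$ we have $\varphi_l=\na_1A_{1l}$. If $m\ge2$, then $\varphi_p=\na_pA_{qq}=\na_qA_{pq}=0$ for distinct $p,q\le m$. If $m=1$, then $\varphi_1=\na_1H-\sum_{l>1}\na_lA_{1l}$. In both cases $|\na\varphi|^2\le(n+2)(N+|\na V|^2)$, which proves \eqref{kato}.
\end{proof}

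Time is a function on the soliton, so a weight depending on time produces gradient terms. They will be absorbed by the right side of \eqref{kato}. An improved Kato inequality is used for a similar purpose in \cite{HH}.

\begin{lemma}\label{noncollapse}
Let $0<a\le\eta/2$, $0<\tau\le\tau_0$ and $T\ge1$. There is $C<\infty$ such that, for all sufficiently small $\ep$ and $\de$,
$$k\le CV\qquad\text{on }\mathcal D=S\cap\{d\ge a,\ \tau\le U\le T\}.$$
\end{lemma}

\begin{proof}
All constants in this proof are independent of $\ep$ and $\de$. By Lemma \ref{speed}, $V\ge c$ on $\{d\ge a/2,\ U\le T+2\}$. Put
$$\mathcal D'=S\cap\{d\ge a,\ \tau\le U\le T+1\},\qquad\sigma=T+1-U+\ep,\qquad Q=\sigma^5k/V.$$
Since $\sigma\ge1$ on $\mathcal D$, it suffices to bound $Q$ on the compact set $\mathcal D'$.

At points of $\mathcal D'$ with $d=a$ or $U=\tau$, we apply Lemma \ref{collar} or Lemma \ref{initial} and the Schauder estimates. They show that, in a ball of fixed radius, $S$ is a single graph with bounded second derivatives. Hence $k\le C$ and $Q\le C$ there.

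At a point of $\mathcal D'$ with $U(x)=T+1$, the gradient bound of Lemma \ref{speed} gives a ball $B_r(x)\subset K$ of fixed radius on which $d\ge a/2$ and $U\le T+2$. Over this ball $S_t$ is a graphical mean curvature flow, defined for all times, with gradient function $W/\ep\le C/\ep$. The interior estimate of Ecker--Huisken \cite[Corollary 3.2]{EH} gives
$$\sup_{B_{r/2}(x)}|A|^2\le C(n)\,r^{-2}\sup_{B_r(x)}(W/\ep)^4\le C\ep^{-4}.$$
Thus $|D^2(U/\ep)|\le(W/\ep)^3|A|\le C\ep^{-5}$ on $B_{r/2}(x)$. By Taylor's formula, $k\le C\ep^{-5}$ at our point. Since $\sigma=\ep$ there, again $Q\le C$.

It remains to consider a maximum of $Q$ at an interior point $X_0$ of $\mathcal D'$. If $Q(X_0)$ is larger than a suitable constant, then $k/V$ and $k$ are so large at $X_0$ that $(V/k)^2\le\gamma/4$ and Lemma \ref{twopoint} applies to $\varphi=Q(X_0)V/\sigma^5$. Put $p=\na\log\varphi$ and $w=5\na\log\sigma$, so that $\na\log V=p+w$. By \eqref{kato} and \eqref{L}, at $X_0$ we have
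\begin{align*}
\cL\log\varphi&\ge-|A|^2+(\gamma-1)|p|^2-\tfrac\gamma4|p+w|^2,\\
\cL\log V&=-|A|^2-|p+w|^2,\\
5\cL\log\sigma&=5/\sigma-\tfrac15|w|^2.
\end{align*}
The function $\log\varphi-\log V+5\log\sigma$ is constant. Therefore
$$0\ge\frac\gamma2|p|^2+2\lan p,w\ran+\Big(\frac45-\frac\gamma2\Big)|w|^2+\frac5\sigma\ge\frac5\sigma-\frac2\gamma|w|^2.$$
On $S$ we have $U=\ep z$, so $|\na\sigma|\le\ep\le\sigma$ and $|w|^2\le25\ep/\sigma$. This is a contradiction for $\ep<\gamma/10$.
\end{proof}

We now identify the limit of the approximate solutions.

\begin{lemma}\label{limit}
There are $\ep_j,\de_j\to0$ such that the corresponding solutions $U_j$ converge to $u$ locally uniformly on $K\setminus O$, as maps into $[0,\infty]$. Moreover, $u$ is a viscosity solution of \eqref{arrival} in the open set $\Omega=\{0<u<\infty\}$.
\end{lemma}

\begin{proof}
The substitution $v=1-e^{-u}$ turns \eqref{arrival} into
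\begin{equation}\label{veq}
v-\sum_{i,j}\Big(\de_{ij}-\frac{v_iv_j}{|Dv|^2}\Big)v_{ij}=1.
\end{equation}
This equation satisfies the comparison principle for semicontinuous sub- and supersolutions on bounded open sets; see \cite{CGG} and \cite[Section 9]{CIL}. The function $v^\ep=1-e^{-U}$ satisfies
$$-\sum_{i,j}(\de_{ij}-\zeta_i\zeta_j)v^\ep_{ij}=(1-v^\ep)\big(b(U)(1+fW)+\ep^2|\zeta|^2\big)\ge1-v^\ep-e^{-L},$$
where $\zeta=DU/W=Dv^\ep/\sqrt{\ep^2(1-v^\ep)^2+|Dv^\ep|^2}$.

Fix $\de$. By the last inequality, the lower half-relaxed limit $\underline v$ of $v^\ep$ as $\ep\to0$ is a supersolution of \eqref{veq} in $\operatorname{int}K$. By Lemma \ref{exist}, $\underline v=1$ near $O$ and $0\le\underline v\le C\rho$ near $\partial K$. Comparison in $\operatorname{int}K\setminus O$ gives $1-e^{-w}\le\underline v$ for each $w\in\mathcal S$. So the upper semicontinuous envelope $v^*$ of $1-e^{-u}$ vanishes on $\partial K$. As the envelope of a supremum of subsolutions, it is a subsolution in $\operatorname{int}K\setminus O$, and hence $v^*\le\underline v$. By compactness of $K$,
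$$\limsup_{\ep\to0}\,\sup_K(v^*-v^\ep)\le0.$$

Take $\de_j\to0$, and then $\ep_j\to0$ such that $1-e^{-U_j}\ge v^*-1/j$. By Lemma \ref{speed}, the functions $\min\{U_j,T\}$ are locally uniformly Lipschitz on $K\setminus O$ for each $T$. So a subsequence of $U_j$ converges locally uniformly to a continuous function $\tilde u:K\setminus O\to[0,\infty]$, and $\tilde u\ge u$.

For the converse, let $\chi$ be smooth and eventually constant, with $0\le\chi'\le1$ and $\chi(t)=t$ for $t\le T$. Where $f=0$ we have
$$-\sum_{i,l}(\de_{il}-\zeta_i\zeta_l)\,\chi(U_j)_{il}=\chi'b-\chi''\ep_j^2|\zeta|^2\le1+C\ep_j^2.$$
Also $|DU_j|\ge|D\chi(U_j)|$, so $\zeta$ has the correct limit at test functions with nonzero gradient. Thus $\chi(\tilde u)$ is a subsolution of \eqref{arrival}. Extended by $\max\chi$ on $O$, it belongs to $\mathcal S$. Since $T$ is arbitrary, $\tilde u\le u$.

Hence $\tilde u=u$, the set $\Omega$ is open, and $u$ is a subsolution in $\Omega$. It is a supersolution there by the inequality for $v^\ep$ above.
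\end{proof}

We recall the results of Haslhofer--Kleiner that we need. A smooth mean convex flow of domains in an open subset of $\R^{n+2}$ is called \emph{$\alpha$-Andrews} if, within that set, it has interior and exterior tangent balls of radius $\alpha/H$ at every boundary point. The following statements are in \cite[Definition 1.6, Theorems 1.8, 1.10, 1.14, 1.15 and Section 4]{HK}.

\begin{enumerate}
\item[(A1)] If such a flow is defined in the backward parabolic ball of radius $r$ about a boundary point where $H\le1/r$, then $|\na^lA|\le C(n,\alpha,l)r^{-l-1}$ at that point.
\item[(A2)] For each $\theta>0$ there is $R=R(n,\alpha,\theta)$ such that, if the flow in (A1) is defined in the ball of radius $Rr$, then $\kappa_1\ge-\theta/r$ at that point.
\item[(A3)] Every tangent flow of a Hausdorff limit of $\alpha$-Andrews flows is a static halfspace or a round shrinking sphere or cylinder, with multiplicity one. The singular set of such a limit has parabolic Hausdorff dimension at most $n$.
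\end{enumerate}

\begin{proof}[Proof of Theorem \ref{main}]
Let $U_j$ be as in Lemma \ref{limit}, and let $\eta$ be as in Lemma \ref{collar}.

\emph{Proof of} (a). Let $x_0\in M_{t_0}$ with $d(x_0)<\eta$. There are points $x_j\to x_0$ with $U_j(x_j)\to t_0$. If $x_0\notin O$, we take $x_j=x_0$. If $x_0\in O$, we use the intermediate value theorem, since $U_j(x_0)\to\infty$ and $x_0$ is a limit of points where $u<t_0$.

The points $x_j$ are $\eta$-regular for large $j$. Along a subsequence their coordinate systems converge, and $g_j,Dg_j$ converge uniformly to $g,Dg$. At a point $(x,z)$ strictly below the graph of $g(\cdot,t)$ we have $u(x)\ge t$. A point strictly above it is also above the graph at slightly earlier times, so $u(x)<t$ there. Thus $K_t\times\R$ is the subgraph of $g(\cdot,t)$ in $B_\eta((x_0,0))$ for $|t-t_0|<\eta^2$.

Let $\Gamma$ be the closed set of $(y,t)$ for which the point of the graph lies in $O\times\R$. Off $\Gamma$, the function $g$ is a smooth solution of \eqref{graph} with $f=0$, because $\de_j\to0$. We show that $g$ grows at most quadratically from $\Gamma$. Let $(y_1,t_1)\in\Gamma$ be within parabolic distance $\eta/4$ of $(0,t_0)$, and let $\ell$ be the affine function tangent to $g(\cdot,t_1)$ at $y_1$. The corresponding point of the graph lies on a closed unit ball which is contained in $K_t\times\R$ for all $t$. This ball is tangent to the graph, so
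$$g(y,t)\ge\ell(y)-C|y-y_1|^2\qquad\text{for }|y-y_1|\le\eta/4.$$
Fix $s\le\eta/4$. For large $j$ the function $g_j-\ell+2Cs^2$ is nonnegative for $|y-y_1|\le s$ and $|t-t_1|\le s^2$. By \eqref{graph} it solves a uniformly parabolic linear equation with bounded right side. The Harnack inequality bounds it by $C's^2$ for $|y-y_1|\le s/2$ and $t=t_1-s^2/2$. Since $g_j$ decreases in time, we conclude that
\begin{equation}\label{quad}
|g-\ell|\le C(n)s^2\qquad\text{for }|y-y_1|\le s/2,\quad|t-t_1|\le s^2/4.
\end{equation}

Now let $(y,t)$ be within parabolic distance $\eta/100$ of $(0,t_0)$, and let $s>0$ be its parabolic distance from $\Gamma$. If $s\ge\eta/100$, the Schauder estimates bound $D^2g$ and $g_t$ directly. Otherwise we apply them to $g-\ell$, where $\ell$ belongs to a nearest point of $\Gamma$. By \eqref{quad}, this gives
$$|D^2g|+|g_t|\le C(n),\qquad|Dg-D\ell|\le C(n)s$$
within parabolic distance $s/2$ of $(y,t)$. We use these bounds when $|y'-y|\le s/2$, and \eqref{quad} for larger distances or when $(y,t)\in\Gamma$. The result is
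$$|g(y',t)-g(y,t)-Dg(y,t)\cdot(y'-y)|\le C(n)|y'-y|^2\qquad\text{for }|y'-y|\le\eta/200.$$
So $g(\cdot,t)$ is $C^{1,1}$ with a dimensional bound. Once $(y,t)\in\Gamma$, the value $g(y,\cdot)$ stays constant, so the bound for $g_t$ holds as well. Since the graph is $M_t\times\R$, this proves (a).

\emph{Proof of} (b). As a supersolution of \eqref{arrival}, $u$ has no local minimum in $\Omega$. Hence $M_t\setminus O=\{u=t\}$.

Fix $x_0\in\Omega$ and put $t_0=u(x_0)$. By Lemmas \ref{speed} and \ref{noncollapse}, there is a fixed neighborhood of $((x_0,0),t_0)$ in which the flows $E^j_t$ are $\alpha$-Andrews mean curvature flows with $H=V\ge c$. Here $\alpha$ and $c$ do not depend on $j$. By (A1), $|\na^lA|\le C_lV^{l+1}$ in a smaller neighborhood. Along the normal trajectories, which have velocity $-V\nu$, we have
$$\partial_tV=\Delta V+|A|^2V,\qquad\partial_t\nu=\na V.$$
As functions on $K\times\R$, both $V$ and $\nu$ are independent of $t$. So these equations control their normal derivatives, and their full derivatives satisfy $|DV|\le CV^2$ and $|D\nu|\le CV$. Since $(-DU_j,\ep_j)=\nu/V$, we get $|D^2U_j|\le C$ near $x_0$. Hence $u\in C^{1,1}_{\mathrm{loc}}(\Omega)$, and $U_j\to u$ in $C^1_{\mathrm{loc}}(\Omega)$.

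If $Du(x_0)\ne0$, then $V$ is bounded near $x_0$. The flows $S^j_t$ then converge smoothly to $M_t\times\R$, so $x_0$ is regular and $H=1/|Du|$. If $Du(x_0)=0$, then
\begin{equation}\label{critical}
|u(x)-t_0|\le C|x-x_0|^2.
\end{equation}
This is incompatible with a smooth flow, which has bounded speed. So $x_0$ is singular.

The space-time tracks of $E^j_t$ converge locally in the Hausdorff sense to that of $K_t\times\R$. Thus (A3) applies to $K_t\times\R$ over $\Omega$. Its singular set is the product of that of $K_t$ with $\R$, which gives the dimension bound $n-1$. At a singular point, \eqref{critical} excludes a static halfspace as a tangent flow. Removing the factor $\R$, we see that the tangent flows of $K_t$ are round spheres or cylinders of multiplicity one. Finally, along regular points tending to a singular point we have $H=1/|Du|\to\infty$. Applying (A2) to $S^j_t$ with $r=1/V$ and letting $j\to\infty$, we get $\liminf\kappa_1/H\ge0$. This proves (b).

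\emph{Proof of} (c). Where $d<\eta$, the tangent balls are given by the uniform graphical estimate in the proof of (a). Where $d\ge\eta$, we apply Lemma \ref{noncollapse} with $a=\eta/2$, with $\tau<1/T$, and with $T+1$ in place of $T$. For small $\alpha$ it gives tangent balls of radius $\alpha/(1+V)$ on both sides of $S^j_t$, contained in $(\operatorname{int}K\setminus O)\times\R$. At a regular point they converge to interior and exterior tangent balls of $K_t\times\R$. Their sections by $\{z=0\}$ are the required balls.
\end{proof}

We end with two consequences.

(i) Let $n=2$. The singular set has parabolic dimension at most $1$, so its projection to the time axis has Hausdorff dimension at most $1/2$. By (a) and (b), the singular points with $1/T\le u\le T$ form a compact set. Hence this projection is closed in $(0,\infty)$.

(ii) Let $K_\infty=\bigcap_{t>0}K_t$, and let $x\in\partial K_\infty$ with $d(x)<\eta$. For any $t_i\to\infty$ there are points of $M_{t_i}$ converging to $x$. The graphical estimates in the proof of (a) do not depend on time, so a subsequence of the flows $M_{t_i+t}$ converges near $x$ as graphs. Since the sets $K_t$ decrease, the limit is independent of $t$ and of the subsequence, and it bounds $K_\infty$. Off $O$ it is a static mean curvature flow.

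\begin{corollary}\label{cor}
Let $K_t$ be as in Theorem \ref{main}. If $n=2$, then $M_t$ is a closed embedded $C^{1,1}$ surface for all $t$ outside a closed subset of $(0,\infty)$ of Hausdorff dimension at most $1/2$. For every $n$, the hypersurfaces $M_t$ converge to $\partial K_\infty$ locally in $C^1$ in $\{d<\eta\}$ as $t\to\infty$. In this region $\partial K_\infty$ is $C^{1,1}$, and it is smooth and minimal off the obstacle.
\end{corollary}

\end{document}
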